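\documentclass[12pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Sbep{\widehat{\mathbb E}}
\def\cSbep{\widehat{\mathcal E}}
\def\Capc{\mathbb V}
\def\cCapc{\mathcal V}
\def\us{\underline{\sigma}}
\def\os{\overline{\sigma}}

\begin{document}

\begin{center}
{\LARGE\bf The limit law and Cram\'er-type moderate deviations of self-normalized sums under G-expectation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider independent, identically distributed, centered random variables in a sub-linear expectation space, whose upper and lower standard deviations have ratio $r>1$. Write $S_n$ for their partial sums and $V_n^2$ for the sums of their squares. We find the limit law of $S_n/V_n$ explicitly. Its tail $\Psi_r$ is a single integral of an Ornstein--Uhlenbeck first passage density, and the least favourable volatility is an elementary feedback rule. Under a third moment we prove that the upper capacity of $\{S_n\ge xV_n\}$ is $(1+o(1))\Psi_r(x)$ uniformly in the optimal range $0\le x\le o(n^{1/6})$. We also show that
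$$\Psi_r(x)\sim \frac{r-1}{r+1}\,(\ln r)\,x^2\,(1-\Phi(x)),\qquad x\to\infty.$$
Thus any uncertainty in the variance inflates the normal tail by an unbounded factor. The results extend to non-identically distributed variables, and they give the exact worst-case tail of a self-normalized martingale whose conditional variances do not stabilize.
\end{abstract}

\section{Introduction}

Suppose that $X_1,X_2,\ldots$ are independent copies of a centered, non-degenerate random variable $X$ on a probability space, and put $S_n=X_1+\cdots+X_n$ and $V_n^2=X_1^2+\cdots+X_n^2$. For $X$ in the domain of attraction of the normal law, Shao (1997) proved that
\begin{equation}\label{log}
x_n^{-2}\ln P(S_n\ge x_nV_n)\to-\tfrac12\quad\text{if } x_n\to\infty,\ x_n=o(\sqrt n).
\end{equation}
The use of normal $p$-values for Student's statistic rests on a much finer result, due to Shao (1999) and Jing, Shao and Wang (2003). If $E|X|^{2+\delta}<\infty$ with $0<\delta\le1$, then
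\begin{equation}\label{cramer}
\frac{P(S_n\ge xV_n)}{1-\Phi(x)}\to1\quad\text{uniformly in } 0\le x\le o\big(n^{\delta/(4+2\delta)}\big).
\end{equation}

In Peng's (2008, 2010) theory of sub-linear expectations, the variance of $X$ is an interval $[\us^2,\os^2]$ and $P$ gives way to an upper capacity $\Capc$. Put $r=\os/\us$. Zhang (2016) showed that (\ref{log}) holds for $\Capc$ with the same limit for every $r$, and suggested that self-normalization removes the influence of the non-linearity. Lin and Zhang (2017) proved that $S_n/V_n$ converges in distribution to $W(1)/\sqrt{\langle W\rangle_1}$, where $W$ is a G-Brownian motion. They described this law as the value of a control problem and asked how to estimate it.

Peng and Zhou (2020) used the explicit tail of $W(1)$ itself to bound the worst-case size of the $t$-test from below by $\frac{2r}{r+1}(1-\Phi(x))$, and proposed a heuristic control for the $t$-statistic. Li, Yang and Yao (2025) built a robust test on the same tail, without studentizing. For martingales, (\ref{cramer}) was obtained by Fan, Grama, Liu and Shao (2019) and Fan and Shao (2023), under the assumption that the total conditional variance concentrates at a constant. That assumption fails when $r>1$. As far as we know, neither the limit law nor the order of its tail has been determined before.

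We solve the control problem exactly, and prove the analogue of (\ref{cramer}) under the same moment condition and in the same range. The normal tail has to be replaced by an explicit function $\Psi_r(x)$, which is of order $x^2(1-\Phi(x))$. So the non-linearity, although invisible in (\ref{log}), changes even the order of the tail. Moderate deviations for the lower capacity are not treated here.

The main obstacle is that $V_n^2/n$ is itself controlled. The relevant non-linear equation therefore has three variables and is degenerate. The key observation is that, for one particular switching surface, the time derivative of the solution reduces on both sides of the surface to the same first passage density, and the two pieces fit together smoothly. We then use this solution as a test function in a Lindeberg argument, as Peng (2008) did for his central limit theorem. To obtain relative errors, we dominate its derivatives by a mixture of exponential martingales. Such mixtures go back to Robbins and Siegmund (1970); see also de la Pe\~na, Klass and Lai (2004).

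Section \ref{sBasic} recalls the framework and Section \ref{sMain} contains the main results. The statements on G-Brownian motion are proved in Section \ref{sNormal}. Section \ref{sInd} proves the Cram\'er-type theorem, in a quantitative form that covers non-identically distributed variables and martingales.

\section{Basic Settings}\label{sBasic}

\subsection{Sub-linear expectation and capacity}

Let $C_{l,Lip}(\mathbb R^n)$ be the class of functions whose local Lipschitz constants grow at most polynomially. Let $\mathscr H$ be a linear space of measurable functions on $(\Omega,\mathcal F)$ that is stable under composition with such functions and with bounded continuous functions. A sub-linear expectation $\Sbep$ on $\mathscr H$ is a monotone, constant preserving, sub-additive and positively homogeneous functional. Its conjugate is $\cSbep[X]=-\Sbep[-X]$, and the upper and lower capacities are
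$$\Capc(A)=\inf\{\Sbep[\xi]:I_A\le\xi\in\mathscr H\},\qquad \cCapc(A)=1-\Capc(A^c).$$
The capacity $\Capc$ is sub-additive, and $\Sbep[f]\le\Capc(A)\le\Sbep[g]$ if $f\le I_A\le g$ with $f,g\in\mathscr H$. No continuity of $\Capc$ is assumed. We shall use the elementary relations
\begin{equation}\label{basic}
|\Sbep[Y]-\Sbep[Z]|\le\Sbep|Y-Z|,\qquad \Sbep[\alpha X+Y]=\Sbep[Y]\ \text{ if }\Sbep[X]=\cSbep[X]=0,\ \alpha\in\mathbb R.
\end{equation}

\subsection{Independence and distribution}

The sequence $\{X_n\}$ is independent if, for all $k$ and all $\varphi\in C_{l,Lip}(\mathbb R^k)$ for which the expectations are finite,
$$\Sbep[\varphi(X_1,\ldots,X_k)]=\Sbep\Big[\Sbep[\varphi(x_1,\ldots,x_{k-1},X_k)]\big|_{x_i=X_i}\Big].$$
It is identically distributed if $\Sbep[\varphi(X_k)]$ does not depend on $k$.

Let $W$ be a G-Brownian motion with $W(1)\sim N(0,[\us^2,\os^2])$, with expectation $\widetilde{\mathbb E}$ and capacities $(\widetilde\Capc,\widetilde\cCapc)$. Put $T=W(1)/\sqrt{\langle W\rangle_1}$. Let $B$ be a classical Brownian motion under $P$, and let $\Theta$ be the set of progressively measurable processes with values in $[\us,\os]$. For $\theta\in\Theta$ write $M_t=\int_0^t\theta\,dB$. The representation theorem of Denis, Hu and Peng (2011) gives, for bounded continuous $\varphi$,
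\begin{equation}\label{rep}
\widetilde{\mathbb E}[\varphi(T)]=\sup_{\theta\in\Theta}E\,\varphi\big(M_1/\sqrt{\langle M\rangle_1}\big).
\end{equation}

\section{Main results}\label{sMain}

For $c\in\mathbb R$ and $v>0$, let $f_c(t,v)$ be the density at $t$ of the first time that the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
dZ_t=dB_t+\tfrac12(c-Z_t)\,dt,\qquad Z_0=v,
\end{equation}
hits $0$. By Girsanov's theorem (cf.\ Alili, Patie and Pedersen (2005), who also give series expansions),
\begin{equation}\label{bessel}
f_c(t,v)=\frac{v}{\sqrt{2\pi t^3}}\exp\Big\{-\frac{v^2}{2t}+\frac{v^2}4-\frac{cv}2+\frac t4\Big\}\,E\exp\Big\{-\frac18\int_0^t(R_\vartheta-c)^2d\vartheta\Big\},
\end{equation}
where $R$ is a three-dimensional Bessel bridge from $v$ to $0$ on $[0,t]$. For $r>1$ and $x\in\mathbb R$ define
\begin{equation}\label{Psi}
\boxed{\ \Psi_r(x)=\frac{2(r-1)}{r}\int_0^\infty f_c(2\ln r,v)\,\frac{dv}{v},\qquad c=x\sqrt{\frac{r+1}{r-1}}\ }
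\end{equation}
and put $\kappa=(r-1)/(r+1)$. We write $\phi=\Phi'$.

\begin{theorem}\label{thMain}
Let $\{X,X_n;n\ge1\}$ be independent and identically distributed in $(\Omega,\mathscr H,\Sbep)$. Assume that $\Sbep[X]=\cSbep[X]=0$, that $\Sbep|X|^{2+\delta}<\infty$ for some $0<\delta\le1$, and that $0<\us^2=\cSbep[X^2]<\os^2=\Sbep[X^2]$. Put $r=\os/\us$. Then
$$\frac{\Capc(S_n\ge xV_n)}{\Psi_r(x)}\to1\quad\text{uniformly in } 0\le x\le o\big(n^{\delta/(4+2\delta)}\big).$$
If $x_n\to\infty$ within this range, then
$$\Capc(S_n\ge x_nV_n)\sim\tfrac12\Capc(|S_n|\ge x_nV_n)\sim\kappa\,(\ln r)\,x_n^2\,(1-\Phi(x_n)).$$
\end{theorem}

Theorem \ref{thMain} rests on the next two results, which identify the limit law and its tail.

\begin{theorem}\label{thLaw}
Let $r=\os/\us>1$. The function $\Psi_r$ is continuous, and for every $x\in\mathbb R$,
$$\widetilde\Capc(T\ge x)=\sup_{\theta\in\Theta}P\big(M_1\ge x\sqrt{\langle M\rangle_1}\big)=\Psi_r(x),\qquad \widetilde\cCapc(T\ge x)=1-\Psi_r(-x).$$
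The supremum is approached by applying, on sufficiently fine time grids, the rule: $\theta(t)=\os$ if
\begin{equation}\label{rule}
M_t<x\,\frac{\os\sqrt{\langle M\rangle_t+\us^2(1-t)}-\us\sqrt{\langle M\rangle_t+\os^2(1-t)}}{\os-\us},
\end{equation}
and $\theta(t)=\us$ otherwise.
\end{theorem}

\begin{theorem}\label{thTail}
For every $r>1$, $\ \Psi_r(x)\sim\kappa\,(\ln r)\,x\phi(x)$ as $x\to\infty$.
\end{theorem}

\begin{remark}\rm
Let $l(t)=\Sbep[X^2\wedge t^2]$. Lin and Zhang (2017, Theorem 3.2 of the arXiv version) prove that $S_n/V_n$ converges in distribution to $T$ for centered, independent and identically distributed variables such that, as $t\to\infty$,
$$t^2\Capc(|X|\ge t)=o(l(t)),\qquad l(t)/\cSbep[X^2\wedge t^2]\to r^2,\qquad \Sbep[(|X|-t)^+]\to0.$$
For $r>1$, Theorem \ref{thLaw} then gives $\Capc(S_n/V_n\ge x)\to\Psi_r(x)$ and $\cCapc(S_n/V_n\ge x)\to1-\Psi_r(-x)$ for every $x$, even if the variance is infinite.
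\end{remark}

\begin{remark}\rm
Student's statistic is at least $x\ge0$ when $S_n\ge x'V_n$, where $x'=x(n/(n+x^2-1))^{1/2}$. Since $(1+x)|x'-x|=O((1+x)^4/n)$, estimate (\ref{lip}) below shows that Theorem \ref{thMain} also holds for Student's statistic. In particular, the sharp asymptotic critical value of the one-sided $t$-test at a level $\alpha\le1/2$ is the solution of $\Psi_r(x)=\alpha$. It depends on $\us$ and $\os$ only through their ratio.
\end{remark}

\begin{remark}\rm
For $\delta=1$ the range $o(n^{1/6})$ cannot be enlarged, even for bounded variables. Let $\varepsilon$ take the values $2$ and $-1/2$ with probabilities $1/5$ and $4/5$, so that $E\varepsilon=0$, $E\varepsilon^2=1$ and $E\varepsilon^3=3/2$. Let $X$ take values in $[-r/2,-1/2]\cup[2,2r]$, with $\Sbep[\varphi(X)]=\sup_{1\le\sigma\le r}E\varphi(\sigma\varepsilon)$. Then $1/4\le V_n^2/n\le4r^2$, and so
$$I\{S_n\ge xV_n\}\le Ce^{-x^2/2}\int_{x/(2r)}^{2x+1}\exp\Big\{\frac{\lambda S_n}{\sqrt n}-\frac{\lambda^2V_n^2}{2n}\Big\}d\lambda .$$
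Let $1\le x=o(\sqrt n)$. As $e^{t-t^2/2}=1+t-t^3/3+O(t^4)$, each step multiplies the expectation of the integral by at most $1-x^3n^{-3/2}/C$. Hence $\Capc(S_n\ge xV_n)\le C\Psi_r(x)\exp\{-x^3/(C\sqrt n)\}$.
\end{remark}

\section{Proofs for normal random variables}\label{sNormal}

By scaling we take $\us=1$ and $\os=r$. Constants $C$ depend only on $r$, while $C_x$ may also depend on $x$. Put
$$\gamma=\sqrt{r^2-1},\qquad t_0=2\ln r,\qquad c=\frac{\gamma x}{r-1},\qquad G(\alpha)=r^2\alpha^+-\alpha^-.$$
Let $s>0$ denote the remaining time, $u\ge0$ the quadratic variation accumulated so far, and $y$ the current position. We shall construct a solution of
$$p_s=G\big(p_u+\tfrac12p_{yy}\big),\qquad p(0+,u,y)=I\{y>x\sqrt u\}.$$
Theorem \ref{thLaw} will follow from two lemmas and two propositions.

Write $f=f_c$ and $\tilde f(t,v)=e^{cv-v^2/2}f(t,v)$. For $t>0$ both functions are smooth in $v\ge0$ and vanish at $v=0$, and
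\begin{equation}\label{fpde}
f_t=\tfrac12f_{vv}+\tfrac12(c-v)f_v,\qquad \tilde f_t=\tfrac12\tilde f_{vv}-\tfrac12(c-v)\tilde f_v+\tfrac12\tilde f.
\end{equation}
The transition density of (\ref{OU}) is
$$g^0(t,v,v')=\frac1{\sqrt{1-e^{-t}}}\,\phi\Big(\frac{v'-c-(v-c)e^{-t/2}}{\sqrt{1-e^{-t}}}\Big).$$
Let $g\le g^0$ be the transition density of the process killed at $0$. Then $f(t,v)=\frac12\partial_{v'}g(t,v,0)$.

\begin{lemma}\label{lemf}
Let $0<t\le t_0$, $v\ge0$ and $\mu=1+|c|+t^{-1/2}+v/t$. For $i+j\le2$ and $0\le v'\le1/\mu$,
\begin{gather*}
|\partial_t^i\partial_v^jf(t,v)|\le C\mu^{2i+j+1}g^0(t,v,0),\qquad |\partial_t^i\partial_v^j\tilde f(t,v)|\le C\mu^{2i+j+1}g^0(t,0,v),\\
|\partial_{v'}^2g(t,v,v')|\le C\mu^2g^0(t,v,0).
\end{gather*}
\end{lemma}
{\bf Proof.} Fix $(t,v)$, and note that $|c-v|\le C\mu$. Consider the points $(t_1,v_1,v')$ with
$$t-\tfrac12\mu^{-2}\le t_1\le t,\qquad v_1\ge0,\quad |v_1-v|\le2/\mu,\qquad 0\le v'\le2/\mu.$$
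On this set the space derivatives of $\ln g^0$ are $O(\mu)$ and its time derivative is $O(\mu^2)$. Hence $0\le g\le Cg^0(t,v,0)$ there.

The function $g$ solves the forward equation in $(t_1,v')$ and vanishes at $v'=0$. After multiplying space by $\mu$ and time by $\mu^2$, the forward and backward equations both have principal part $\frac12\partial^2$, and their other coefficients are bounded by $C$ together with all their derivatives. The interior and boundary Schauder estimates (Lieberman (1996), Chapter IV) bound the derivatives of a solution with zero boundary values, on a smaller cylinder, by its supremum. Applied to $g$, they give the last inequality, and also $f(t_1,v_1)\le C\mu g^0(t,v,0)$ on a smaller cylinder. Applied next to $f$, they give the first inequality. The second follows from the product rule and the identity $e^{cv-v^2/2}g^0(t,v,0)=g^0(t,0,v)$. $\Box$

\medskip
The least and the greatest possible values of the final quadratic variation are $a=u+s$ and $b=u+r^2s$. Put
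$$\ell=\ln\frac ba\in(0,t_0],\qquad \Gamma(s,u)=x\,\frac{r\sqrt a-\sqrt b}{r-1},\qquad D=y-\Gamma(s,u).$$
Define
\begin{equation}\label{qdef}
q(s,u,y)=\begin{cases}\dfrac{r(r-1)}{b}\,f\Big(\ell,\dfrac{\gamma|D|}{r\sqrt a}\Big),&D\le0,\\[3mm]
-\dfrac{r-1}{\sqrt{ab}}\,\tilde f\Big(\ell,\dfrac{\gamma D}{\sqrt b}\Big),&D\ge0.\end{cases}
\end{equation}
Let $w=q/r^2$ for $D\le0$ and $w=q$ for $D\ge0$. Then $q$ and $w$ have the sign of $-D$, and
$$G(w)=q,\qquad q(k^2s,k^2u,ky)=k^{-2}q(s,u,y)\quad(k>0).$$
The {\em weight} $m$ of a derivative $\partial$ is obtained by counting $1$ for each $\partial_y$ and $2$ for each $\partial_s$ or $\partial_u$. Write $e_\lambda(u,y)=\exp\{\lambda y-\lambda^2u/2\}$.

\begin{lemma}\label{lemq}
The function $q$ is $C^1$ with a locally Lipschitz gradient. Off the surface $D=0$,
\begin{equation}\label{qpde}
w_s=q_u+\tfrac12q_{yy}.
\end{equation}
Let $h=r^2s$ if $D<0$ and $h=s$ if $D>0$, and put $\lambda=x/\sqrt{u+h}$ and $\zeta=(y-\lambda u)/\sqrt h$. Every derivative $\partial$ of order at most two and weight $m\ge0$ satisfies
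\begin{equation}\label{star}
|\partial q|\le Ch^{-1/2}\big(|\lambda|+h^{-1/2}\big)^{m+1}e^{-x^2/2}\,e_\lambda(u,y)\,e^{-\zeta^2/4}.
\end{equation}
\end{lemma}
{\bf Proof.} Let $v$ be the second argument of $f$ or $\tilde f$ in (\ref{qdef}). For $D<0$ we have $v=c-\frac{\gamma}{r\sqrt a}\big(y+\frac{x\sqrt b}{r-1}\big)$, and the operator $\mathcal L=r^{-2}\partial_s-\partial_u$ satisfies
$$\mathcal Lb=0,\qquad \mathcal L\ell=v_y^2=\frac{\gamma^2}{r^2a},\qquad \mathcal Lv=-\tfrac12(c-v)\mathcal L\ell.$$
For $D>0$ we have $v=c+\frac\gamma{\sqrt b}\big(y-\frac{xr\sqrt a}{r-1}\big)$, and $\mathcal L=\partial_s-\partial_u$ satisfies
$$\mathcal La=0,\qquad \mathcal L\ell=v_y^2=\frac{\gamma^2}{b},\qquad \mathcal Lv=\tfrac12(c-v)\mathcal L\ell,\qquad \mathcal Lb^{-1/2}=-\tfrac12b^{-1/2}\mathcal L\ell.$$
In both cases (\ref{fpde}) gives $\mathcal Lq=\frac12q_{yy}$, which is (\ref{qpde}). Both pieces of $q$ are smooth up to the surface and vanish on it. Their $y$-derivatives on the surface have the common value $-(r-1)\gamma f_v(\ell,0)/(b\sqrt a)$. This proves the regularity.

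We turn to (\ref{star}). Substitution shows that $g^0(\ell,v,0)$ for $D<0$, and $g^0(\ell,0,v)$ for $D>0$, are both given by
$$\frac{\sqrt b}{\gamma\sqrt s}\,\phi\Big(\frac{y-x\sqrt{u+h}}{\sqrt h}\Big)=\frac{\sqrt b}{\gamma\sqrt{2\pi s}}\,e^{-x^2/2}e_\lambda(u,y)e^{-\zeta^2/2}.$$
We have $a\le b\le r^2a$ and $\ell\ge s/(Ca)$. The derivatives of $\ell$ and of $v$ in $s$ or $u$ are $O(1/a)$ and $O(\mu/a)$ respectively, and $v_y=O(a^{-1/2})$. A further derivative of weight $j$ multiplies these bounds by $O(a^{-j/2})$. So Lemma \ref{lemf} and the chain rule give
$$|\partial q|\le Cs^{-1/2}(\mu/\sqrt a)^{m+1}e^{-x^2/2}e_\lambda(u,y)e^{-\zeta^2/2}.$$
Finally, $|\Gamma-x\sqrt{u+h}|\le C|\lambda|h$ and $x\sqrt{u+h}-\lambda u=\lambda h$. Hence $|D|\le|\zeta|\sqrt h+C|\lambda|h$, and
$$\mu/\sqrt a\le C\big(|x|/\sqrt a+s^{-1/2}+|D|/s\big)\le C\big(|\lambda|+h^{-1/2}\big)(1+|\zeta|).$$
The powers of $1+|\zeta|$ are absorbed by $e^{-\zeta^2/4}$. $\Box$

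\medskip
The total exponent in (\ref{star}) equals $\frac12\lambda^2h-\frac14(\zeta-2\lambda\sqrt h)^2$. Moreover $|\lambda|\sqrt h\le|x|$, and $\zeta$ differs from $(y-x\sqrt u)/\sqrt h$ by at most $|x|$. Therefore
\begin{equation}\label{crude}
|\partial q|\le C(1+|x|)^{m+1}e^{x^2/2}s^{-1-m/2},\qquad |q|\le\frac{C_x}{s}\exp\Big\{-\frac{(y-x\sqrt u)^2}{8r^2s}\Big\}.
\end{equation}
Since $q(s,0,0)=0$, the first bound gives $q=O(s^{-3/2})$ as $s\to\infty$, locally uniformly in $(u,y)$. So we can define
\begin{equation}\label{pdef}
p(s,u,y)=p^x(s,u,y)=\Psi_r(x)-\int_s^\infty q(s',u,y)\,ds'.
\end{equation}
In particular $p(s,0,0)=\Psi_r(x)$ for all $s>0$.

\begin{proposition}\label{propPDE}
The function $p$ is $C^1$, and $C^2$ in $y$, with
$$p_s=q=G(w),\qquad p_u+\tfrac12p_{yy}=w,\qquad 0\le p\le1.$$
As $s\to0$, $p(s,u,y)\to I\{y>x\sqrt u\}$ locally uniformly off the curve $y=x\sqrt u$.
\end{proposition}
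{\bf Proof.} By Lemma \ref{lemq} and (\ref{crude}), $p$ is $C^1$ and $p_u,p_y$ are Lipschitz on each set $\{s\ge\epsilon\}$. Integrating (\ref{qpde}) over $(s,\infty)$ gives $p_u+\frac12p_{yy}=w$ almost everywhere. Since $w-p_u$ is continuous, $p$ is $C^2$ in $y$ and the identity holds everywhere.

The scaling of $q$ gives $p(k^2s,k^2u,ky)=p(s,u,y)$, and hence $2sq+2up_u+yp_y=0$. Eliminating $p_u$, we obtain for $u>0$
\begin{equation}\label{stein}
\partial_y\big(e^{-y^2/(2u)}p_y\big)=\frac2u\,e^{-y^2/(2u)}(uw+sq).
\end{equation}
The right side is positive for $y<\Gamma$ and negative for $y>\Gamma$, and $e^{-y^2/(2u)}p_y\to0$ as $|y|\to\infty$. Thus $p_y\ge0$.

By (\ref{crude}), the limit $p_0=\lim_{s\to0}p$ exists locally uniformly off the curve, and $p-p_0\to0$ as $|y|\to\infty$. Integrate (\ref{stein}) from $-\infty$ if $y<x\sqrt u$, and from $+\infty$ if $y>x\sqrt u$. Then (\ref{crude}) shows that $p_y\to0$ as $s\to0$, locally uniformly in $y\ne x\sqrt u$. By scaling and continuity, $p_0$ is therefore constant on each side of the curve. We have $q(1,0,-y)=\frac{r-1}rf(t_0,\gamma y/r)$ for $y>0$, so
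$$\int_0^\infty q(s,0,-1)\,ds=2\int_0^\infty q(1,0,-y)\frac{dy}y=\Psi_r(x).$$
Hence the constant below the curve is $p_0(0,-1)=0$. For every $d>0$, the constant above the curve is then
$$N=\int_0^\infty\big[q(s,1,x-d)-q(s,1,x+d)\big]\,ds.$$

We compute $N$ by letting $d\to0$. For $u=1$, $s\le1$ and $|y-x|\le1$, formula (\ref{bessel}) gives
$$|q|\le C_x|D|s^{-3/2}e^{-D^2/(C_xs)},\qquad\text{and also}\quad |D-(y-x)|\le C_xs.$$
So the range $Kd^2\le s\le\eta$ contributes at most $C_x(K^{-1/2}+\eta^{1/2})$. The range $s\ge\eta$ contributes $o(1)$, by the bound (\ref{crude}) on $q_y$. On the range $s\le Kd^2$, substitute $s=d^2\vartheta$ and use dominated convergence. Here $a,b\to1$ and $\ell\sim\gamma^2s$. By (\ref{bessel}), $f(\ell,v)$ and $\tilde f(\ell,v)$ are asymptotic to the Brownian first passage density $v(2\pi\ell^3)^{-1/2}e^{-v^2/(2\ell)}$, which has mass one in $\ell$. Letting $K\to\infty$ and $\eta\to0$, we find
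$$N=\frac{r(r-1)}{\gamma^2}+\frac{r-1}{\gamma^2}=1.$$
Thus $p$ increases in $y$ from $0$ to $1$. $\Box$

\begin{proposition}\label{propVer}
For all $s>0$, $u\ge0$ and $y\in\mathbb R$,
$$p(s,u,y)=\sup_{\theta\in\Theta}P\big(y+M_s\ge x\sqrt{u+\langle M\rangle_s}\big).$$
\end{proposition}
{\bf Proof.} For $t<s$, let $P_t$ and $w_t$ be the values of $p$ and $w$ at the point $(s-t,u+\langle M\rangle_t,y+M_t)$. By It\^o's formula, $P_t$ has drift $\theta(t)^2w_t-G(w_t)\le0$. So it is a supermartingale with values in $[0,1]$. Its limit as $t\uparrow s$ is $1$ if $y+M_s>x\sqrt{u+\langle M\rangle_s}$, and $0$ if the opposite strict inequality holds. Hence $P(y+M_s>x\sqrt{u+\langle M\rangle_s})\le p(s,u,y)$. Replacing $y$ by $y+\eta$ and letting $\eta\downarrow0$ gives the upper bound.

Now take a grid $0=\vartheta_0<\vartheta_1<\cdots\uparrow s$. On $[\vartheta_j,\vartheta_{j+1})$ let $\theta=r$ if $w_{\vartheta_j}>0$, and $\theta=1$ otherwise. On this interval
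$$G(w_t)-\theta(t)^2w_t\le\gamma^2|w_t-w_{\vartheta_j}|.$$
Since $w$ is Lipschitz on each set $\{s\ge\epsilon\}$, the grid can be chosen so that the expected integral of the right side over $[0,s)$ is at most any given $\eta>0$. Then
$$P\big(y+M_s\ge x\sqrt{u+\langle M\rangle_s}\big)\ge E\lim_{t\uparrow s}P_t\ge p(s,u,y)-\eta.\qquad\Box$$

\medskip\noindent
{\bf Proof of Theorem \ref{thLaw}.} Take $(s,u,y)=(1,0,0)$ in Proposition \ref{propVer}. The condition $w_t>0$ is exactly (\ref{rule}). Since $\langle M\rangle_1\le r^2$, the same proposition gives, for $\eta>0$,
\begin{equation}\label{shift}
p^x(1,0,-r\eta)\le\Psi_r(x+\eta)\le\Psi_r(x)\le\Psi_r(x-\eta)\le p^x(1,0,r\eta).
\end{equation}
So $\Psi_r$ is continuous. Bounding indicators from both sides by continuous functions in (\ref{rep}), we get $\widetilde\Capc(T\ge x)=\widetilde\Capc(T>x)=\Psi_r(x)$. By symmetry, $\widetilde\Capc(T<x)=\Psi_r(-x)$. $\Box$

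\medskip\noindent
{\bf Proof of Theorem \ref{thTail}.} Fix $z,z'>0$ and put $v=z/c$ and $v'=z'/c$. As $x\to\infty$,
$$g^0(t_0,v,v')=\frac r\gamma\,\phi\Big(x+\frac{v-rv'}\gamma\Big)\sim\frac r\gamma\,\phi(x)\,e^{-(z-rz')/(r+1)}.$$
The ratio $g/g^0$ is the probability that the bridge of $Z$ from $v$ to $v'$ stays positive. Write $Z_t=c-e^{-t/2}B'(e^t)$ with a Brownian motion $B'$. The ratio is then the probability that $c\psi+\omega>0$ on $[1,r^2]$, where $\omega$ is a Brownian bridge from $v$ to $rv'$ and
$$\psi(\vartheta)=\sqrt\vartheta-1-\frac{\vartheta-1}{r+1}.$$
The function $\psi$ is strictly concave and vanishes at both ends, with $\psi'(1)=\kappa/2$ and $\psi'(r^2)=-\kappa/(2r)$.

Condition on $\omega(1+\eta)$ and $\omega(r^2-\eta)$. Between these two times, $c\psi+\omega>0$ with probability tending to one. On each end interval, $\psi$ lies between its chord and its tangent at the end point. A Brownian bridge of length $\eta$ between positive values $A$ and $A'$ stays positive with probability $1-e^{-2AA'/\eta}$. Letting $x\to\infty$ and then $\eta\to0$, we obtain $g/g^0\to(1-e^{-\kappa z})(1-e^{-\kappa z'})$.

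By Lemma \ref{lemf}, the second derivative of $z'\mapsto g(t_0,z/c,z'/c)/\phi(x)$ is bounded on $[0,1/2]$, uniformly for large $x$. So the first derivatives at $z'=0$ converge as well, and
$$\frac{f(t_0,z/c)}{c\,\phi(x)}\to\frac{r\kappa}{2\gamma}\,e^{-z/(r+1)}\big(1-e^{-\kappa z}\big).$$
For $c\ge1$, the bounds on $f$ and $f_v$ in Lemma \ref{lemf} show that the left side is at most $Cze^{-z/(r+1)}$. Dominated convergence and Frullani's integral give
$$\Psi_r(x)\sim\frac{(r-1)\kappa c}{\gamma}\,\phi(x)\int_0^\infty\big(e^{-z/(r+1)}-e^{-rz/(r+1)}\big)\frac{dz}z=\kappa\,x\phi(x)\ln r.\qquad\Box$$

Since $\Psi_r$ is continuous and positive, it follows that
\begin{equation}\label{order}
C^{-1}(1+x)e^{-x^2/2}\le\Psi_r(x)\le C(1+x)e^{-x^2/2},\qquad x\ge0.
\end{equation}

\section{Non-identically distributed random variables and martingales}\label{sInd}

Fix $r>1$ and $0<\delta\le1$. From now on, constants depend only on $r$ and $\delta$. Given positive numbers $\us_k$ and $L_k$, and $x\ge0$, put
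$$\underline B_n^2=\sum_{k=1}^n\us_k^2,\qquad d_n=\underline B_n\Big(\sum_{k=1}^nL_k\Big)^{-1/(2+\delta)},\qquad \Delta=\frac{1+x}{d_n}.$$

\begin{theorem}\label{thInd}
Let $X_1,\ldots,X_n$ be independent in $(\Omega,\mathscr H,\Sbep)$, with
$$\Sbep[X_k]=\cSbep[X_k]=0,\quad \cSbep[X_k^2]=\us_k^2,\quad \Sbep[X_k^2]=r^2\us_k^2,\quad \Sbep|X_k|^{2+\delta}\le L_k.$$
There are constants $c_0,C>0$ such that, whenever $\Delta\le c_0$,
\begin{align}
\Big|\frac{\Capc(S_n\ge xV_n)}{\Psi_r(x)}-1\Big|&\le C\Delta^{2/3},\label{one}\\
\Big|\frac{\Capc(|S_n|\ge xV_n)}{2\Psi_r(x)}-1\Big|&\le C\big(\Delta^{2/3}+x^{-2}\big)\quad\text{if }x\ge1.\label{two}
\end{align}
\end{theorem}

\begin{theorem}\label{thMart}
Let $(X_k,\mathcal F_k)$ be martingale differences on a probability space, with
$$\us_k^2\le E[X_k^2|\mathcal F_{k-1}]\le r^2\us_k^2,\qquad E[|X_k|^{2+\delta}|\mathcal F_{k-1}]\le L_k.$$
If $\Delta\le c_0$, then $P(S_n\ge xV_n)\le(1+C\Delta^{2/3})\Psi_r(x)$.

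Conversely, let $\varepsilon_k$ be independent with mean $0$ and variance $1$, and suppose that $E|r\us_k\varepsilon_k|^{2+\delta}\le L_k$ and $\Delta\le c_0$. Then there are predictable $\sigma_k\in\{\us_k,r\us_k\}$ such that $X_k=\sigma_k\varepsilon_k$ satisfies $P(S_n\ge xV_n)\ge(1-C\Delta^{2/3})\Psi_r(x)$.
\end{theorem}

In the identically distributed case, $d_n$ is a constant multiple of $n^{\delta/(4+2\delta)}$. So Theorem \ref{thMain} follows from Theorems \ref{thInd} and \ref{thTail}. We do not claim that the exponent $2/3$ is optimal.

The proof of Theorem \ref{thInd} is divided into four propositions. Let $0<\epsilon\le\frac14(2+x)^{-2}$ and $A=2x+3$, so that $A\le\epsilon^{-1/2}$. Define
$$H_0(u,y)=e^{-x^2/2}\int_{-A}^Ae_\lambda(u,y)\,d\lambda,\qquad H(s,u,y)=(1+u)H_0(u,y)+e^{(1/2-u-s)/\epsilon}.$$
We have $e_{\lambda+t}+e_{\lambda-t}\ge2e_\lambda e^{-t^2u/2}$. Integrating over $0\le t\le(1+u)^{-1/2}$ gives
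\begin{equation}\label{H1}
e^{-x^2/2}e_\lambda(u,y)\le C\sqrt{1+u}\,H_0(u,y),\qquad|\lambda|\le A-1.
\end{equation}
Also, using $e^{t-t^2/2}\le e^{1/2}$ for the second line,
\begin{equation}\label{H2}
\begin{aligned}
H(s',u+u',y+y')&\le CH(s,u,y)&&\text{if } s'\ge s,\ 0\le u'\le\epsilon,\ |y'|\le\sqrt\epsilon,\\
H(s,u+\xi^2,y+\xi)&\le C(1+\xi^2)H(s,u,y)&&\text{for all }\xi\in\mathbb R.
\end{aligned}
\end{equation}
Below, $z$ is a threshold with $|z-x|\le1/(1+x)$, and $p,q,w$ are the functions of Section \ref{sNormal} with $z$ in place of $x$. Note that $e^{-z^2/2}\le Ce^{-x^2/2}$ and $2|z|\le A-1$.

\begin{proposition}\label{propDer}
Let $\partial$ be $\partial_y^3$ or a derivative of order at most two, and let $m\ge0$ be its weight. For $\epsilon\le s\le2$ we have, almost everywhere,
$$|\partial p|\le C\epsilon^{-m/2}H.$$
\end{proposition}
{\bf Proof.} Since $p_{yyy}=2w_y-2p_{uy}$, it is enough to consider orders at most two. If $u+s\le1/4$, then $H\ge e^{1/(4\epsilon)}\ge e^{(2+x)^2}$, and the claim follows from (\ref{crude}), (\ref{pdef}) and $0\le p\le1$. So assume that $u+s\ge1/4$. Then $|\lambda|\le2|z|$ in (\ref{star}), at $s$ and at every $s'\ge s$.

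Take $m=0$ first. For $u'\ge1/4$, (\ref{H1}) with $\lambda=z^+/\sqrt{u'}$ gives
\begin{equation}\label{ind}
I\{y'\ge z\sqrt{u'}\}\le C\sqrt{1+u'}\,H_0(u',y').
\end{equation}
The process $H_0(u+\langle M\rangle_t,y+M_t)$ is a martingale, and $s\le\langle M\rangle_s\le2r^2$. So Proposition \ref{propVer} yields $p\le CH$.

If $\partial$ contains $\partial_s$, the claim is immediate from $p_s=q$, (\ref{star}) and (\ref{H1}).

In the remaining cases $m\ge1$. With $\lambda=z/\sqrt{u+h}$ and $\zeta=(y-\lambda u)/\sqrt h$ regarded as functions of $h$, (\ref{pdef}) and (\ref{star}) give
$$|\partial p|\le Ce^{-x^2/2}\int_s^\infty\big(h^{-1-m/2}+|z|^{m-1}\lambda^2h^{-1/2}\big)e_\lambda(u,y)\,e^{-\zeta^2/4}\,dh.$$
By (\ref{H1}), the first term in the bracket contributes at most $Cs^{-m/2}H$. For $h\ge u$ we have $\lambda^2h^{-1/2}dh\le C|z|\,|d\lambda|$, so this part of the second term contributes at most $C|z|^mH_0$.

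The range $s\le h\le u$ occurs only if $u\ge1/8$. Put $h=u\vartheta^2$. Then $\zeta=\chi(\vartheta)/\vartheta$, where
$$\chi(\vartheta)=y/\sqrt u-z(1+\vartheta^2)^{-1/2}$$
is monotone with $|\chi'(\vartheta)|\ge|z|\vartheta/3$ on $[0,1]$. If $\vartheta_0$ minimizes $|\chi|$ on $[0,1]$, then $|\chi(\vartheta)|\ge|z|\,|\vartheta^2-\vartheta_0^2|/6$, and so $|\zeta|\ge|z|\,|\vartheta-\vartheta_0|/6$. Hence
$$|z|\int_0^uh^{-1/2}e^{-\zeta^2/4}\,dh\le C\sqrt u.$$
By (\ref{H1}) and $\lambda^2\le z^2/u$, this range contributes at most $C|z|^mH$. Since $|z|\le\epsilon^{-1/2}$, the proof is complete. $\Box$

\medskip
Apply this with $z=x$, $\epsilon=\frac14(2+x)^{-2}$ and $\partial=\partial_y$. By (\ref{order}), $H(1,0,y)\le C\Psi_r(x)$ for $|y|\le r/(1+x)$. So (\ref{shift}) gives
\begin{equation}\label{lip}
|\Psi_r(x\pm\eta)-\Psi_r(x)|\le C(1+x)\eta\,\Psi_r(x),\qquad0\le\eta\le1/(1+x).
\end{equation}

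\begin{proposition}\label{propStep}
Let $0\le\tau\le\epsilon\le s\le2-\tau$ and $\xi\in\mathbb R$. With $p_y$, $w$ and $H$ evaluated at $(s,u,y)$,
\begin{align*}
\big|p(s,u+\xi^2,y+\xi)&-p(s+\tau,u,y)-\xi p_y-\xi^2w+\tau G(w)\big|\\
&\le C\epsilon^{-1-\delta/2}\big(|\xi|^{2+\delta}+\tau^{1+\delta/2}\big)H.
\end{align*}
\end{proposition}
{\bf Proof.} We use Proposition \ref{propDer} and (\ref{H2}) throughout. As $p_s=G(w)$,
$$|p(s+\tau,u,y)-p(s,u,y)-\tau G(w)|\le C(\tau/\epsilon)^2H.$$
Let $R=p(s,u+\xi^2,y+\xi)-p(s,u,y)-\xi p_y-\xi^2w$. If $|\xi|\le\sqrt\epsilon$, expand to first order in $u$ and to second order in $y$, and use $w=p_u+\frac12p_{yy}$. The bounds on $p_{uu}$, $p_{uy}$ and $p_{yyy}$ give $|R|\le C|\xi|^3\epsilon^{-3/2}H$. If $|\xi|>\sqrt\epsilon$, bound the four terms of $R$ separately to get $|R|\le C\xi^2\epsilon^{-1}H$. In both cases $|R|\le C|\xi/\sqrt\epsilon|^{2+\delta}H$. $\Box$

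\medskip
We now normalize. Put
\begin{gather*}
\xi_k=X_k/\underline B_n,\qquad \tau_k=\us_k^2/\underline B_n^2,\qquad \rho_k=L_k/\underline B_n^{2+\delta},\\
Y_k=\sum_{i\le k}\xi_i,\qquad U_k=\sum_{i\le k}\xi_i^2,\qquad T_k=\sum_{i\le k}\tau_i,
\end{gather*}
and choose
$$\sqrt\epsilon=\frac{\Delta^{(2+\delta)/(3+\delta)}}{1+x},\qquad \eta=\frac{\Delta^{2/3}}{1+x},\qquad \beta=\exp\Big\{-\frac{\eta^2}{32r^2\epsilon}\Big\}.$$
Since $(2+\delta)/(3+\delta)>2/3$, for small $c_0$ we have $\epsilon\le\frac14(2+x)^{-2}$ and
\begin{equation}\label{par}
4r^2x\epsilon\le\eta\le\frac1{1+x},\qquad \beta\le C\Delta^{2/3},\qquad \epsilon^{-1-\delta/2}\sum_k\rho_k\le\Delta^{2/3}\le1.
\end{equation}
H\"older's inequality gives $\tau_k^{1+\delta/2}\le\rho_k$, and hence $\tau_k\le\epsilon$. For $s\ge\epsilon$, both $p(s,U_k,Y_k)$ and $H(s,U_k,Y_k)$ are $C_{l,Lip}$ functions of $(X_1,\ldots,X_k)$ with finite expectations, so independence applies to them.

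\begin{proposition}\label{propH}
For $0<\alpha\le1/\epsilon$ we have $\Sbep[e^{-\alpha U_k}]\le e^{1-\alpha T_k}$. If $s+T_k\ge1$, then $\Sbep[H(s,U_k,Y_k)]\le C\Psi_r(x)$.
\end{proposition}
{\bf Proof.} For $t\ge0$ we have $e^{-t}\le1-t+t^{1+\delta/2}$. So $\Sbep[e^{-\alpha\xi_i^2}]\le\exp\{-\alpha\tau_i+\epsilon^{-1-\delta/2}\rho_i\}$, and the first claim follows from independence and (\ref{par}). With $\alpha=1/\epsilon$, it bounds the expectation of the second term of $H$ by $e^{1-1/(2\epsilon)}\le Ce^{-x^2/2}$.

Next, $e^{t-t^2/2}\le1+t+C|t|^{2+\delta}$ for all real $t$. Therefore
$$H_0(u+\xi^2,y+\xi)\le H_0+\xi\,\partial_yH_0+C|A\xi|^{2+\delta}H_0.$$
The left side is also at most $e^{1/2}H_0$. By (\ref{basic}),
$$\Sbep\big[(1+u+\xi_i^2)H_0(u+\xi_i^2,y+\xi_i)\big]\le(1+u)H_0(u,y)\big(1+CA^{2+\delta}\rho_i+C\tau_i\big).$$
The product of the last factors over $i$ is bounded, by (\ref{par}). Finally $H_0(0,0)=2Ae^{-x^2/2}\le C\Psi_r(x)$, by (\ref{order}). $\Box$

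\begin{proposition}\label{propEnd}
For all $u\ge0$ and $y\in\mathbb R$, with $H=H(\epsilon,u,y)$,
$$p^{x+\eta}(\epsilon,u,y)-C\beta H\le I\{y\ge x\sqrt u\}\le p^{x-\eta}(\epsilon,u,y)+C\beta H.$$
\end{proposition}
{\bf Proof.} If $u\le1/4$, then $\beta H\ge\beta e^{1/(4\epsilon)-1}\ge1/e$, and both inequalities are trivial. Let $u>1/4$.

If $y\ge x\sqrt u$, only the right inequality needs proof. Here $H\ge1/C$ by (\ref{ind}). Proposition \ref{propVer} with $\theta\equiv1$ gives
$$1-p^{x-\eta}(\epsilon,u,y)\le P(B_\epsilon<x\epsilon-\eta/2)\le P(B_\epsilon<-\eta/4)\le\beta.$$

If $d=x\sqrt u-y>0$, only the left inequality needs proof. Proposition \ref{propVer}, the exponential inequality for martingales and (\ref{par}) give
$$p^{x+\eta}(\epsilon,u,y)\le\sup_\theta P(M_\epsilon\ge d+\eta/2)\le\exp\Big\{-\frac{(d+\eta/2)^2}{2r^2\epsilon}\Big\}\le\beta e^{-2xd}.$$
With $\lambda=x/\sqrt u\le2x$, we have $e^{-2xd}\le e^{-\lambda d}=e^{-x^2/2}e_\lambda(u,y)\le CH$ by (\ref{H1}). $\Box$

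\medskip\noindent
{\bf Proof of Theorem \ref{thInd}.} Let $z=x\pm\eta$ and $s_k=1+\epsilon-T_k$. For all real numbers $\alpha$ and $\alpha'$, (\ref{basic}) gives
\begin{equation}\label{gen}
\Sbep[\alpha'\xi_k+\alpha\xi_k^2]=\tau_kG(\alpha).
\end{equation}
So Proposition \ref{propStep} yields
$$\big|\Sbep[p(s_k,u+\xi_k^2,y+\xi_k)]-p(s_{k-1},u,y)\big|\le C\epsilon^{-1-\delta/2}\rho_kH(s_k,u,y).$$
Since $s_k+T_{k-1}\ge1$, independence and Proposition \ref{propH} give
$$\big|\Sbep[p(s_k,U_k,Y_k)]-\Sbep[p(s_{k-1},U_{k-1},Y_{k-1})]\big|\le C\epsilon^{-1-\delta/2}\rho_k\Psi_r(x).$$
Sum over $k$, and recall that $p(s_0,0,0)=\Psi_r(z)$. By (\ref{par}) and (\ref{lip}),
$$\big|\Sbep[p^{x\pm\eta}(\epsilon,U_n,Y_n)]-\Psi_r(x)\big|\le C\Delta^{2/3}\Psi_r(x).$$
The event $\{S_n\ge xV_n\}$ is $\{Y_n\ge x\sqrt{U_n}\}$. Propositions \ref{propEnd} and \ref{propH} now prove (\ref{one}).

The upper bound in (\ref{two}) follows from sub-additivity and from (\ref{one}) applied to $\{X_k\}$ and to $\{-X_k\}$. For the lower bound, take $z=x+\eta$ and repeat the argument with $\bar p(s,u,y)=p(s,u,y)+p(s,u,-y)$. The function $H$ is even in $y$, and Proposition \ref{propEnd} gives
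$$\bar p(\epsilon,u,y)\le I\{|y|\ge x\sqrt u\}+C\beta H.$$
Moreover,
$$G(w_1+w_2)\ge G(w_1)+G(w_2)-\gamma^2\min(|w_1|,|w_2|).$$
So the only additional error at step $k$ is at most $C\tau_k|q(s_k,u,-|y|)|$. We claim that, for $y\le0$ and $\epsilon\le s\le2$,
\begin{equation}\label{neg}
|q(s,u,y)|\le C\Psi_r(x)e^{-x^2(u\wedge1)/C}+Cx^{-2}H(s,u,y).
\end{equation}
Indeed, in (\ref{star}) we have $\lambda y\le0$, $\lambda^2u\ge x^2(u\wedge1)/C$ and $\zeta^2\ge\lambda^2u^2/h$. If $s\ge1/8$, the factor $h^{-1/2}(|\lambda|+h^{-1/2})$ is at most $Cx$. If $s\le1/8\le u$, then $\zeta^2\ge1/(Ch)$, and the same factor times $e^{-\zeta^2/4}$ is at most $Cx$. In these two cases (\ref{neg}) follows from (\ref{order}). Otherwise $u+s\le1/4$, and
$$|q|\le C\epsilon^{-3/2}\le C\epsilon\,e^{1/(4\epsilon)}\le Cx^{-2}H.$$
This proves (\ref{neg}). By Proposition \ref{propH} and $\tau_k\le x^{-2}$, the additional errors add up to at most
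$$C\Psi_r(x)\Big(x^{-2}+e^{-x^2/C}+\sum_k\tau_ke^{-x^2T_{k-1}/C}\Big)\le Cx^{-2}\Psi_r(x).$$
Since $\bar p(s_0,0,0)=2\Psi_r(z)$, (\ref{two}) follows. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thMart}.} Replace independence by conditioning on $\mathcal F_{k-1}$. The proof of Proposition \ref{propH} is unchanged. In place of (\ref{gen}) we have
$$E[\alpha'\xi_k+\alpha\xi_k^2\,|\,\mathcal F_{k-1}]\le\tau_kG(\alpha)$$
for $\mathcal F_{k-1}$-measurable $\alpha$ and $\alpha'$. With $z=x-\eta$, the preceding proof gives the upper bound.

For the converse take $z=x+\eta$. Let $\sigma_k=r\us_k$ if $Y_{k-1}<\Gamma(s_k,U_{k-1})$, where $\Gamma$ is formed with the threshold $z$, and let $\sigma_k=\us_k$ otherwise. The last display is then an equality for $\alpha=w(s_k,U_{k-1},Y_{k-1})$, and the lower bound follows in the same way. $\Box$

\end{document}
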